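\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\we}{\wedge}
\newcommand{\scX}{{\EuScript X}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}

\title[Sub-Finsler invariants in dimension three]{A direct construction of the sub-Finsler invariants in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Clelland and Moseley's solution of the equivalence problem for sub-Finsler contact $3$-manifolds. Their canonical coframing is obtained from a classical parametrization of the indicatrix and three linear equations. We then derive their geodesic equations and Jacobi operator by hand.
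\end{abstract}

\maketitle

\section{Introduction}

Sub-Finsler geometry arises in optimal control. The admissible velocities of a system $\dot x=f(x)u$ of constant rank form a distribution $D$ on the state space $\scX$, and its trajectories are the {\em horizontal} curves, those tangent to $D$. The cost of a velocity need not come from an inner product, and it may change when the velocity is reversed. The following definition allows for this.

\begin{definition}
A {\em sub-Finsler metric} on $(\scX,D)$ is a function $F:D\to[0,\infty)$, smooth away from the zero section and positively homogeneous of degree one, such that the Hessian of $\frac12F^2|_{D_x}$ is positive definite at every nonzero vector of every fiber $D_x$. It is {\em sub-Riemannian} if each $F^2|_{D_x}$ is a quadratic form.
\end{definition}

Throughout, $\scX$ has dimension three and $D$ is a contact distribution. The main theorem of Clelland and Moseley \cite{CM} attaches to $F$ a canonical coframing, and hence a complete set of local invariants. One of these invariants vanishes exactly when $F$ is sub-Riemannian.

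Our proof rests on the observation that three of the four forms in this coframing are given by explicit formulas in terms of the fourth. The fourth is then found as one finds the Levi-Civita connection form of a surface: choose any candidate and correct it by solving linear equations.

We state the theorem and discuss earlier work in Section \ref{review}. Section \ref{equiv} contains the whole proof, which uses only exterior calculus. The remaining sections recover the geodesic equations, the Jacobi operator and the index theorem of \cite{CM}, and work out an example.

\section{Review of the Clelland--Moseley theorem}\label{review}

Let $\Sigma=\{\bu\in D: F(\bu)=1\}$, with projection $\pi:\Sigma\to\scX$. Each fiber $\Sigma_x$ is a closed curve in $D_x$, the {\em indicatrix}. A form on $\Sigma$ is {\em semi-basic} if its contraction with every vertical vector vanishes. Its value at $\bu\in\Sigma_x$ is then a form on $T_x\scX$.

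Suppose that $D$ is oriented, as it always can be locally. A coframing $(\eta^1,\eta^2,\eta^3,\phi)$ on $\Sigma$ is {\em adapted} if the $\eta^i$ are semi-basic and, at each $\bu\in\Sigma_x$,
\[
\eta^1(\bu)=1,\qquad \eta^2(\bu)=0,\qquad \ker\eta^3=D_x,\qquad \eta^1\we\eta^2|_{D_x}>0 .
\]
We denote the dual framing by $(e_1,e_2,e_3,e_0)$ and write $f_{,i}=e_if$. Note that $e_0$ is vertical and $\pi_*e_1=\bu$.

\begin{theorem}[Clelland--Moseley {\cite[\S4]{CM}}]\label{main}
Let $F$ be a sub-Finsler metric on $(\scX,D)$.
\begin{enumerate}
\item[(a)] There is a unique adapted coframing on $\Sigma$ which satisfies
\begin{equation}\label{struct}
\begin{aligned}
d\eta^1&=\eta^2\we\phi+A_1\,\eta^2\we\eta^3+(A_2+\tfrac12IK)\,\eta^3\we\eta^1+J_1\,\eta^3\we\phi\\
d\eta^2&=(-\eta^1+I\eta^2)\we\phi+(A_2-\tfrac12IK)\,\eta^2\we\eta^3\\
&\qquad-A_1\,\eta^3\we\eta^1+J_2\,\eta^3\we\phi\\
d\eta^3&=\eta^1\we\eta^2+I\,\eta^3\we\phi\\
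d\phi&=K\,\eta^1\we\eta^2-(J_1\eta^1+2J_2\eta^2)\we\phi\\
&\qquad+S_0\,\eta^3\we\phi+S_1\,\eta^2\we\eta^3+S_2\,\eta^3\we\eta^1
\end{aligned}
\end{equation}
for some functions $I,J_1,J_2,K,A_1,A_2,S_0,S_1,S_2$.
\item[(b)] Given two such structures, a diffeomorphism $\Psi:\Sigma\to\hat\Sigma$ matches their coframings if and only if $\Psi=\Phi_*|_\Sigma$ for a diffeomorphism $\Phi:\scX\to\hat\scX$ matching the oriented distributions and the metrics.
\item[(c)] $F$ is sub-Riemannian if and only if $I\equiv0$. In that case $J_1$, $J_2$ and $S_0$ vanish as well.
\end{enumerate}
\end{theorem}

The coframing $(\eta^1,-\eta^2,-\eta^3,-\phi)$ is adapted to the opposite orientation, and it satisfies \eqref{struct} with the signs of $I,J_2,A_2,S_0,S_1$ reversed. So without an orientation one obtains a canonical coframing on a double cover of $\Sigma$, which is the formulation in \cite{CM}. By (b), equivalence of metrics is the same as equivalence of coframings. This is the sense in which the functions in \eqref{struct}, with their derivatives, form a complete set of local invariants.

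The proof in \cite{CM}, the only one known to us, uses Cartan's method of equivalence. It starts from an auxiliary sub-Riemannian metric and the coframing attached to it in Hughen's thesis \cite{Hughen}. It then reduces a nine-dimensional structure group in four stages, absorbing torsion and computing the action of the group at each stage. Part (c) is deduced by comparison with Hughen's structure equations. We need none of this apparatus, although the final normalizations are necessarily those of \cite{CM}.

Some other work is closely related. In Darboux coordinates the length of a horizontal curve is the integral of a second-order Lagrangian. The equivalence problem for such integrals was studied by Cartan \cite{Cartan} and by Kamran and Olver \cite{KO}; see also Ivey \cite{Ivey}. For sub-Riemannian metrics, the direct determination of the connection form goes back to Webster \cite{Webster}, and Eastwood and Neusser \cite{EN} give a construction modeled on Levi-Civita's. There one starts from a preferred contact form on $\scX$ and its Reeb field. Here $\eta^3$ varies along the indicatrix, and formula \eqref{eta} below takes the place of the Reeb field.

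\section{The equivalence problem}\label{equiv}

We begin on a single fiber. The position vector $\bu$ is a function on $\Sigma_x$ with values in the fixed plane $D_x$, so it can be differentiated along a vertical vector field $e_0$. Semi-basic forms can be differentiated in the same way. We denote these derivatives by a dot. Writing a semi-basic $1$-form as $\theta=f_i\,dx^i$ in coordinates on $\scX$ shows that
\begin{equation}\label{dot}
e_0\hook d\theta=\dot\theta .
\end{equation}

The first lemma is classical. It describes the centro-affine arc length of the indicatrix; in Finsler geometry $(\bu,\bn)$ is the Berwald frame and $I$ is the Cartan scalar \cite[Ch.~4]{BCS}.

\begin{lemma}\label{fiber}
There are a unique vertical vector field $e_0$, a unique $D$-valued field $\bn$ and a unique function $I$ on $\Sigma$ such that $(\bu,\bn)$ is a positive basis of $D$ and
\begin{equation}\label{frenet}
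\dot\bu=-\bn,\qquad \dot\bn=\bu+I\bn .
\end{equation}
\end{lemma}

\begin{proof}
The equations amount to $\ddot\bu\equiv-\bu \pmod{\dot\bu}$. Let $W$ be a nonvanishing local vertical field and let $G=\frac12F^2|_{D_x}$. Homogeneity gives $dG_\bu(\bu)=1$. Differentiating $G(\bu)=\frac12$ twice gives
\[
dG_\bu(W\bu)=0,\qquad dG_\bu(W^2\bu)=-a,\qquad a=\operatorname{Hess}G(W\bu,W\bu)>0 .
\]
Hence $\bu$ and $W\bu$ are independent, and $W^2\bu\equiv-a\bu\pmod{W\bu}$. So $e_0=fW$ works exactly when $f^2a=1$, and the orientation fixes the sign of $f$.
\end{proof}

Let $\alpha$ be a local contact form for $D$, and set
\[
\Delta=d\alpha(\bu,\bn),\qquad \eta^3=\alpha/\Delta .
\]
The contact condition says that $\Delta\neq0$, and rescaling $\alpha$ does not change $\eta^3$. By \eqref{frenet} we have $\dot\Delta=I\Delta$, so $e_0\hook d\eta^3=-I\eta^3$.

Call a $1$-form $\phi$ on $\Sigma$ a {\em connection form} if $\phi(e_0)=1$. For any connection form, $\Omega=d\eta^3-I\,\eta^3\we\phi$ satisfies $e_0\hook\Omega=0$. Thus $\Omega$ is semi-basic, and we may define
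\begin{equation}\label{eta}
\eta^1=-\bn\hook\Omega,\qquad \eta^2=\bu\hook\Omega .
\end{equation}
Since $\Omega(\bu,\bn)=1$, the kernel of $\Omega$ in $T_x\scX$ is a line transverse to $D_x$. The forms $\eta^1,\eta^2$ vanish on this line and are dual to $\bu,\bn$ on $D_x$. Therefore $(\eta^1,\eta^2,\eta^3,\phi)$ is an adapted coframing and $\Omega=\eta^1\we\eta^2$. In other words, {\em the third equation of \eqref{struct} holds for every connection form}.

In terms of the dual basis, \eqref{frenet} is equivalent to
\begin{equation}\label{dual}
\dot\eta^1\equiv-\eta^2,\qquad \dot\eta^2\equiv\eta^1-I\eta^2 \pmod{\eta^3}.
\end{equation}
In view of \eqref{dot}, we can therefore define functions $T_1,T_2,T_3$ by
\begin{equation}\label{torsion}
\begin{aligned}
d\eta^1&\equiv\eta^2\we\phi+T_1\,\eta^1\we\eta^2&&\pmod{\eta^3},\\
d\eta^2&\equiv(-\eta^1+I\eta^2)\we\phi+T_2\,\eta^1\we\eta^2&&\pmod{\eta^3},\\
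\Theta&\equiv T_3\,\eta^1\we\eta^2\we\eta^3&&\pmod{\phi},
\end{aligned}
\end{equation}
where $\Theta=\eta^1\we d\eta^1+\eta^2\we d\eta^2$.

\begin{lemma}\label{conn}
Exactly one connection form has $T_1=T_2=T_3=0$.
\end{lemma}

\begin{proof}
It is enough to prove this locally. Fix a connection form $\phi$. Any other is $\tilde\phi=\phi+c_1\eta^1+c_2\eta^2+c_3\eta^3$, and \eqref{eta} gives
\[
\tilde\eta^1=\eta^1-Ic_2\,\eta^3,\qquad \tilde\eta^2=\eta^2+Ic_1\,\eta^3 .
\]
Substituting in \eqref{torsion}, and using $d\eta^3\equiv\eta^1\we\eta^2\pmod{\eta^3}$, we get
\[
\tilde T_1=T_1+c_1-Ic_2,\qquad \tilde T_2=T_2+2Ic_1+c_2 .
\]
The determinant is $1+2I^2>0$, so a unique pair $c_1,c_2$ makes these vanish. After this correction, the only freedom left is $\tilde\phi=\phi+c_3\eta^3$, which changes neither the $\eta^i$ nor $\Theta$. Since $\Theta\equiv2\,\eta^1\we\eta^2\we\phi\pmod{\eta^3}$, it gives $\tilde T_3=T_3-2c_3$. This determines $c_3$.
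\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Take the connection form of Lemma \ref{conn}. The vanishing of the $T_i$ says that
\begin{align*}
d\eta^1&=\eta^2\we\phi+A_1\,\eta^2\we\eta^3+B\,\eta^3\we\eta^1+J_1\,\eta^3\we\phi,\\
d\eta^2&=(-\eta^1+I\eta^2)\we\phi+\bar B\,\eta^2\we\eta^3-A_1\,\eta^3\we\eta^1+J_2\,\eta^3\we\phi
\end{align*}
for some functions $A_1,B,\bar B,J_1,J_2$. Write
\[
d\phi\equiv K\,\eta^1\we\eta^2+(p\,\eta^1+q\,\eta^2)\we\phi\pmod{\eta^3},
\]
and call its other three coefficients $S_0,S_1,S_2$. Then
\begin{align*}
0=d(d\eta^1)&\equiv(p+J_1)\,\eta^1\we\eta^2\we\phi\pmod{\eta^3},\\
0=d(d\eta^2)&\equiv(I_{,1}+Ip+q+J_2)\,\eta^1\we\eta^2\we\phi\pmod{\eta^3},\\
0=d(d\eta^3)&=(B-\bar B-IK)\,\eta^1\we\eta^2\we\eta^3\\
&\quad+\big[(I_{,1}+Ip-J_2)\,\eta^1+(I_{,2}+Iq+J_1)\,\eta^2\big]\we\eta^3\we\phi .
\end{align*}
Hence $p=-J_1$, $q=-2J_2$ and $B-\bar B=IK$. This is \eqref{struct}, with $A_2=\frac12(B+\bar B)$. We also obtain
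\begin{equation}\label{bianchi}
I_{,1}=IJ_1+J_2,\qquad I_{,2}=2IJ_2-J_1 .
\end{equation}

For uniqueness, take any adapted coframing satisfying \eqref{struct}, and put $\bn=\pi_*e_2$. Contracting the first two equations with $e_0$ gives \eqref{dual}, so $e_0,\bn,I$ are those of Lemma \ref{fiber}. The third equation then forces $\eta^3=\alpha/\Delta$ and \eqref{eta}. Finally the $T_i$ vanish, so $\phi$ is the form of Lemma \ref{conn}.

(b) If $\Phi$ is an equivalence, then $\Phi_*$ matches the coframings by uniqueness. Conversely, suppose that $\Psi$ matches the coframings. The fibers of $\pi$ are the orbits of $e_0$, so $\Psi$ covers a diffeomorphism $\Phi$. Projecting $\Psi_*e_1=\hat e_1$ to $\hat\scX$ gives $\Phi_*\bu=\Psi(\bu)$, so $\Phi$ matches the distributions and the metrics. Projecting $\Psi_*e_2=\hat e_2$ gives $\Phi_*\bn=\hat\bn$, so it matches the orientations.

(c) If $I\equiv0$, then \eqref{frenet} integrates to
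\[
\bu(\tau)=\bu(0)\cos\tau-\bn(0)\sin\tau .
\]
Each indicatrix is thus an ellipse centered at the origin, and $F$ is sub-Riemannian. Conversely, every such ellipse has a parametrization of this form, so $I\equiv0$ by the uniqueness in Lemma \ref{fiber}.

When $I\equiv0$, \eqref{bianchi} gives $J_1=J_2=0$. Then $\Theta=2\,d\eta^3\we\phi$, and differentiating gives
\[
2S_0\,\eta^1\we\eta^2\we\eta^3\we\phi=d\eta^1\we d\eta^1+d\eta^2\we d\eta^2 .
\]
The two terms on the right have coefficients $2A_2$ and $-2A_2$, so $S_0=0$.
\end{proof}

The proof of (a) is local on $\Sigma$. It therefore applies also to the micro-local structures of \cite[\S7]{CM}, whose indicatrices are open arcs.

\section{The geodesic equations}

The geodesics are found in \cite{CM} by means of the Griffiths formalism and Hsu's regularity criterion. They can also be read off directly from \eqref{struct}. We keep the abbreviation $B=A_2+\frac12IK$ and set
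\[
C=I\lambda^2+J_1\lambda+B,
\]
a function on $\Sigma\times\R$. The derivatives $C_{,i}$ are taken with $\lambda$ fixed.

All curves will be smooth, immersed and horizontal, and all variations will be through such curves, with fixed endpoints. A {\em geodesic} is a critical point of the length $\calL(\gamma)=\int_0^\ell F(\partial_s\gamma)\,ds$.

Let $\gamma_t(s)$ be a variation, with speed $a=F(\partial_s\gamma_t)$ and lift $\Gamma=a^{-1}\partial_s\gamma_t$ to $\Sigma$. A prime denotes the arc length derivative $a^{-1}\partial_s$. We have $\Gamma^*\eta^1=a\,ds+v_1\,dt$, with $v_1=0$ at $s=0,\ell$. Reparametrizing the curves by the flow of $\partial_t-(v_1/a)\partial_s$, we may assume that $v_1\equiv0$. Then
\begin{gather*}
\Gamma^*\eta^1=a\,ds,\qquad\Gamma^*\eta^2=v_2\,dt,\qquad\Gamma^*\eta^3=v\,dt,\\
\Gamma^*\phi=a\lambda\,ds+v_0\,dt
\end{gather*}
for some functions $v,v_2,v_0,\lambda$. We call $v|_{t=0}$ the {\em generator} of the variation; it is not affected by the reparametrization.

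Put $\mu=I\lambda$, $\rho=a^{-1}\partial_ta$ and $k=\partial_t\lambda$. Pulling back the equations for $d\eta^3$, $d\eta^2$, $d\eta^1$ and $d\phi$, in this order, gives
\begin{equation}\label{var}
\begin{aligned}
v_2&=v'+\mu v,\\
v_0&=-v_2'-\mu v_2+(A_1-\lambda J_2)v,\\
\rho&=\lambda v_2+(B+\lambda J_1)v=\lambda v'+Cv,\\
k&=v_0'+J_1v_0-\lambda\rho-(K+2\lambda J_2)v_2+(S_2+\lambda S_0)v .
\end{aligned}
\end{equation}
Both $v$ and $v_2$ vanish at the endpoints. So every generator lies in the space $C_0^\infty[0,\ell]$ of smooth functions with $v=v'=0$ at $0$ and $\ell$. The converse follows from the standard construction of contact vector fields.

\begin{lemma}\label{realize}
Every $v\in C_0^\infty[0,\ell]$ generates a variation of $\gamma$, and any two such functions generate a two-parameter variation.
\end{lemma}

\begin{proof}
Extend $\gamma$ to a local diffeomorphism from a tube around a segment of the $s$-axis in $\R^3$, and work in the tube. Choose a contact form $\alpha$ there. Let $H=H(s)$ be a smooth function equal to $\Delta v$ along the segment. Define a vector field $Z$ by
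\[
\alpha(Z)=H,\qquad (Z\hook d\alpha+dH)|_D=0 .
\]
By Cartan's formula the flow of $Z$ preserves $D$. It fixes the endpoints, where $H$ and $dH$ vanish, and it gives a variation with generator $v$. For two functions, compose the two flows.
\end{proof}

\begin{proposition}[{\cite[\S5]{CM}}]
A curve is a geodesic if and only if $\lambda'=C$. Thus the unit speed geodesics are the projections of the solutions on $\Sigma\times\R$ of
\[
\eta^1=ds,\qquad\eta^2=\eta^3=0,\qquad\phi=\lambda\,ds,\qquad d\lambda=C\,ds .
\]
\end{proposition}

\begin{proof}
By the third line of \eqref{var} and an integration by parts,
\begin{equation}\label{first}
\frac{d}{dt}\calL(\gamma_t)=\int_0^\ell\rho\,a\,ds=\int_0^\ell vE\,ds,\qquad E=aC-\partial_s\lambda .
\end{equation}
By Lemma \ref{realize}, this vanishes at $t=0$ for all variations exactly when $E=0$.
\end{proof}

\section{The second variation and the Jacobi operator}

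Now let $\gamma$ be a unit speed geodesic. Its Jacobi operator is the linearization of $E$. As is classical, the symmetry of the Hessian makes this operator self-adjoint, so only two of its coefficients need to be computed. Along $\gamma$, set
\begin{align*}
\nu&=2\mu+J_1,\\
h&=\mu'+\mu^2-A_1+\lambda J_2,\\
f&=2\mu'+2\mu J_1+h+\lambda^2+K+2\lambda J_2,\\
g&=h'+J_1h+\lambda C+\mu(K+2\lambda J_2)-S_2-\lambda S_0 .
\end{align*}

\begin{proposition}[cf.\ {\cite[\S6]{CM}}]\label{jacobi}
For a two-parameter variation $\gamma_{t,r}$ of $\gamma$ with generators $v$ and $w$,
\[
\frac{\partial^2\calL(\gamma_{t,r})}{\partial t\,\partial r}\Big|_{t=r=0}=\int_0^\ell w\,J(v)\,ds,\qquad J(v)=v''''+(Pv')'+Qv,
\]
where
\[
P=\nu'-\nu^2+f-C_{,0},\qquad Q=g'-\nu g+C^2-hC_{,0}+\mu C_{,2}+C_{,3}.
\]
\end{proposition}

\begin{proof}
Reparametrize so that $v_1\equiv0$ for the variation $\gamma_{t,0}$. Apply \eqref{first} in the $r$-direction and differentiate in $t$. Since $E=0$ along $\gamma$, the result is $\int_0^\ell w\,\partial_tE\,ds$. As $\partial C/\partial\lambda=\nu$, at $t=0$ we have
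\begin{equation}\label{linear}
\partial_tE=-k'+\nu k+C\rho+C_{,0}v_0+C_{,2}v_2+C_{,3}v .
\end{equation}
By \eqref{var},
\[
v_0=-v''-2\mu v'-hv,\qquad k=-v'''-\nu v''-fv'-gv .
\]
So \eqref{linear} is a linear differential operator $J(v)$ in which $v''''$, $v'''$, $v''$ and $v$ have coefficients $1$, $0$, $P$ and $Q$. Lemma \ref{realize} and the symmetry of mixed partials show that $J$ is formally self-adjoint. This forces the coefficient of $v'$ to be $P'$.
\end{proof}

The Hessian determines $J$, so this is the operator of \cite{CM}. As a check, the coefficient of $\eta^1\we\eta^3\we\phi$ in $d(d\eta^1)=0$ gives $B_{,0}=2A_1+IB+J_{1,1}-J_1^2$. Together with \eqref{bianchi}, this turns our formula for $P$ into
\[
P=(2I^2+4I_{,0}+1)\lambda^2+8(IJ_1+J_2)\lambda+4IB+K-3A_1,
\]
in agreement with \cite{CM}. Our formula for $Q$ replaces a fifteen-line expansion there; we have not compared the two term by term.

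For $c\in(0,\ell]$, let $m(c)$ be the dimension of the space of solutions of $J(v)=0$ with $v=v'=0$ at $0$ and $c$. If $m(c)>0$, then $c$ is a {\em conjugate point} of multiplicity $m(c)$. For completeness we include the index theorem. The proof is the usual one by shrinking the domain (compare \cite{Smale} and \cite{CM}), and we claim no novelty for it.

\begin{theorem}[{\cite[\S6]{CM}}]
The index of $\calQ(v)=\int_0^\ell vJ(v)\,ds$ on $C_0^\infty[0,\ell]$ is finite and equals $\sum_{0<c<\ell}m(c)$. In particular, $\gamma$ does not minimize length past its first conjugate point.
\end{theorem}

\begin{proof}
On the Sobolev space $H_0^2[0,c]$, in which $C_0^\infty[0,c]$ is dense, consider
\[
\calQ_c(v)=\int_0^c\big((v'')^2-P(v')^2+Qv^2\big)\,ds .
\]
Its nullity is $m(c)$; let $i(c)$ be its index. Rescale to $[0,1]$ and use the inner product $\int v''w''$. Then $c^3\calQ_c$ is represented by $1+R_c$, where $R_c$ is compact, self-adjoint and norm-continuous in $c$, and $R_c\to0$ as $c\to0$. Hence $i$ and $m$ are finite, they vanish for small $c$, and
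\[
i(c)\le i(b)\le i(b)+m(b)\le i(c)+m(c)\qquad\text{for $b$ near $c$.}
\]

We also have $i(b)+m(b)\le i(c)$ whenever $b<c$. To see this, take a subspace of dimension $i(b)+m(b)$ on which $\calQ_b\le0$, and extend its elements by zero to $[0,c]$. An element orthogonal to the negative eigenspaces of $\calQ_c$ must lie in the kernel of $\calQ_c$. It then solves $J(v)=0$ and vanishes on $[b,c]$, so it is zero.

Together these inequalities show that $m=0$ in a punctured neighborhood of $c$, with $i=i(c)$ to the left of $c$ and $i=i(c)+m(c)$ to the right. The formula for $i(\ell)$ follows. If $i(\ell)>0$, then Lemma \ref{realize} provides a variation along which the length has negative second derivative.
\end{proof}

\section{A homogeneous example}

On the Heisenberg group, take $\alpha=dz+\frac12(x\,dy-y\,dx)$ and identify each $D_x$ with the $xy$-plane. A left-invariant metric is given by a single indicatrix in this plane. Let $\tau$ be its parameter from Lemma \ref{fiber}, and try $\phi=d\tau$.

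Then $\Omega=dx\we dy/\Delta$, so $\eta^1$ and $\eta^2$ are combinations of $dx$ and $dy$ with coefficients depending only on $\tau$. Their exterior derivatives are multiples of $\phi$, so the $T_i$ vanish and no correction is needed. Every invariant other than $I$ is zero.

The geodesic equations become $\tau'=\lambda$ and $\lambda'=I\lambda^2$. Since $\dot\Delta=I\Delta$, they give $\lambda=c\Delta$ for a constant $c$. By \eqref{frenet},
\[
(\bn/\Delta)'=\lambda\,\bu/\Delta=c\,\bu=c\,(x',y').
\]
A geodesic therefore projects to a line if $c=0$, and otherwise to a translate of the closed curve $\bn/(c\Delta)$. By \eqref{eta}, the area form identifies $-\bn/\Delta$ with $\eta^1$, which traces the polar curve of the indicatrix. We recover the isoperimetric curves of Busemann \cite{Busemann}, whose role in the Heisenberg group was established by Berestovskii \cite{Ber}; see also \cite[\S7]{CM}.

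\section{Conclusion}

Each hypothesis enters the construction at one point. Strong convexity normalizes $e_0$, and the contact condition normalizes $\eta^3$. After that, the only unknown is the connection form, and it is determined because $1+2I^2$ never vanishes. It would be interesting to know whether a formula like \eqref{eta} shortens the equivalence problem for other distributions of rank two.

\end{document}
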